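\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\1}{\mathbf{1}}
\newcommand*{\scrH}{\mathscr{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\|}{\|}

\title{Concentration and Stable Bernoullicity of Broadcast Models on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman and Ornstein proved that mixing finite-state Markov chains over $\ZZ$ are isomorphic to Bernoulli shifts, and Bowen showed that this fails over free groups. We prove that a reversible Markov chain over a free group which is non-reconstructible and has summable correlations becomes Bernoulli after multiplication by a Bernoulli shift of finite entropy. All of its large Cartesian powers are Bernoulli. Hard constraints are allowed, and no uniqueness or worst-case mixing condition is assumed. The proof uses a transportation exponent of the broadcast model, which also locates the threshold for Gaussian concentration. This exponent equals the second eigenvalue throughout the non-reconstruction regime, but can be much larger outside it.
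\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

Let $\scrH$ be a finite set with $q\geq2$ elements, and let $M$ be a stochastic matrix on $\scrH$ which is reversible with respect to a fully supported distribution $\pi$. Write $\lambda$ for the largest modulus of an eigenvalue of $M$ on functions of $\pi$-mean zero. Finite powers of $\scrH$ carry the unnormalized Hamming metric. The associated transportation metric is
\[ W(\mu,\nu)=\min \EE\,\#\{i : x_i\neq y_i\}, \]
where the minimum runs over couplings $(x,y)$ of $\mu$ and $\nu$.

In the broadcast model on a rooted tree, the spin at the root has law $\pi$, and each vertex passes its spin through $M$ independently to each child. On the $d$-ary tree, $d\geq 2$, let $\mu_h^a$ be the law of the spins at depth $h$ when the root has spin $a$. The model is \emph{non-reconstructible} if $\norm{\mu_h^a-\mu_h^{a'}}_{TV}\to0$ for all $a,a'$; see \cite{mosselsurvey}.

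The Cayley graph of the free group $\Gamma$ of rank $r\geq2$ is a tree of degree $d+1=2r$. By reversibility the broadcast model on this tree is $\Gamma$-invariant, so it defines a measure-preserving system $X^M$. Its correlations are summable over $\Gamma$ exactly when $d\lambda<1$. Its $f$-invariant \cite{bowenf,bowenmarkov} is
\[ f(M)=H(\pi)-rI, \]
where $H$ is Shannon entropy and $I$ is the mutual information of two adjacent spins. We write $B_s$ for the Bernoulli shift over $\Gamma$ with base entropy $s\in[0,\infty)$. Two systems $Y,Y'$ are \emph{stably isomorphic} if $Y\times B_s\cong Y'\times B_{s'}$ for some finite $s,s'$.

Over $\ZZ$, every mixing finite-state Markov chain is isomorphic to a Bernoulli shift \cite{fo}. Bowen \cite{bowenmarkov} found mixing chains over $\Gamma$ for which this is false, and asked for a classification of mixing chains up to isomorphism. Much of the later work concerns the weaker property of being a factor of an i.i.d.\ process, for the Ising model \cite{lyons,nsz,openai}.

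Our main result is a stable form of the Friedman--Ornstein theorem for free groups.

\begin{thm}\label{thm:main}
Let $d=2r-1$. If $M$ is non-reconstructible on the $d$-ary tree and $d\lambda<1$, then there is $s<\infty$ such that
\[ X^M\times B_s\cong B_{s+f(M)} . \]
\end{thm}

Non-reconstruction concerns only typical boundary conditions, so the theorem does not require uniqueness of the Gibbs measure. The matrix $M$ may also have zero entries.

\begin{cor}\label{cor:powers}
Under the hypotheses of Theorem \ref{thm:main}:
\begin{enumerate}
\item $f(M)>0$, and $X^M$ has sofic entropy $f(M)$ for every sofic approximation of $\Gamma$;
\item the Cartesian power $(X^M)^n$ is isomorphic to $B_{nf(M)}$ for all large $n$.
\end{enumerate}
In particular, two such chains are stably isomorphic if and only if their $f$-invariants agree, and in that case all of their large powers are isomorphic.
\end{cor}

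The hypotheses enter the proof through concentration of measure. Define
\[ w_h=\max_{a,a'}W(\mu_h^a,\mu_h^{a'}),\qquad \beta=\frac1d\lim_{h\to\infty}w_h^{1/h}. \]
The limit exists and $\lambda\leq\beta\leq b$, where $b=\max_{a,a'}\norm{M(a,\cdot)-M(a',\cdot)}_{TV}$ (Lemma \ref{lem:beta}).

Let $V_k$ be the set of vertices of depth at most $k$ in the $d$-ary tree, and let $\nu_k$ be the law of their spins. We call $(\nu_k)$ a \emph{normal L\'evy family} if there are $c_1,c_2>0$ such that
\[ \nu_k\big\{\abs{F-\textstyle\int F\,d\nu_k}>\varepsilon\abs{V_k}\big\}\leq c_1e^{-c_2\varepsilon^2\abs{V_k}} \]
for all $k$, all $\varepsilon>0$ and all 1-Lipschitz $F$. Extending an inequality of Marton \cite{marton}, Shriver \cite{shriver} proved that this holds if $db^2<1$. He also showed that it fails for the Ising model if $db^2>1$. For a general kernel the deciding quantity is $\beta$.

\begin{thm}\label{thm:conc}
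If $d\beta^2<1$, then $(\nu_k)$ is a normal L\'evy family, and there is $C<\infty$ such that
\[ W(\mu,\nu_k)\leq\sqrt{C\abs{V_k}\,D(\mu\|\nu_k)} \]
for all $k$ and all probability measures $\mu$, where $D$ is relative entropy. If $d\beta^2>1$, then $(\nu_k)$ is not a normal L\'evy family.
\end{thm}

\begin{thm}\label{thm:beta}
If $M$ is non-reconstructible on the $d$-ary tree, then $\beta=\lambda$.
\end{thm}

Since $W$ dominates total variation, Theorem \ref{thm:beta} shows that the two hypotheses of Theorem \ref{thm:main} are together equivalent to $d\beta<1$. Finally, no bound on the second eigenvalue can take the place of non-reconstruction.

\begin{thm}\label{thm:example}
For every $d\geq6$ there are symmetric, strictly positive kernels with $\lambda$ arbitrarily small and $\beta\geq1-3/d$. Their marginals $\nu_k$ do not form a normal L\'evy family. If $d=2r-1$, they can be chosen so that $X^M$ is not stably isomorphic to a Bernoulli shift.
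\end{thm}

\subsection{Directions for further work}
Theorem \ref{thm:main} falls short of a full analogue of the Friedman--Ornstein theorem in two ways.

\subsubsection{Non-summable correlations}
A non-reconstructible model can have $\lambda$ as large as $d^{-1/2}$. We prove no isomorphism theorem for $d^{-1}\leq\lambda\leq d^{-1/2}$, where the branching process behind Lemma \ref{lem:block} is no longer subcritical. Can $d\lambda<1$ be replaced by $d\lambda^2<1$?

\subsubsection{Removing the Bernoulli factor}
We deform $M$ to an independent kernel. The $f$-invariant increases along the way, and $B_s$ supplies the missing entropy. We do not know whether one can always take $s=0$.

\subsection{Overview}
Section \ref{sec:lemmas} collects the tools, the main one being a decomposition of the broadcast model on a finite tree. Section \ref{sec:main} proves Theorem \ref{thm:main} and Corollary \ref{cor:powers}, using Theorem \ref{thm:beta}. Section \ref{sec:conc}, which is independent of Section \ref{sec:main}, proves Theorems \ref{thm:conc} and \ref{thm:beta}. Section \ref{sec:example} contains the examples, and Section \ref{sec:related} discusses earlier work.

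\section{Definitions and Lemmas}\label{sec:lemmas}

\subsection{The transportation exponent}
Let $L_h$ be the set of vertices of depth $h$ in the $d$-ary tree. Let $\Pi$ be the matrix all of whose rows equal $\pi$, and put $M_t=tM+(1-t)\Pi$ for $t\in[0,1]$.

\begin{lem}\label{lem:beta}
The limit defining $\beta$ exists, $\lambda\leq\beta\leq b$, and $\beta(M_t)\leq\beta(M)$.
\end{lem}

\begin{proof}
Couple the spins on $L_h$ optimally. Below a vertex of $L_h$ where they agree use identical spins, and below a vertex where they disagree use an optimal coupling for depth $k$. This gives $w_{h+k}\leq w_hw_k$. Hence the limit exists and $d\beta\leq w_1\leq db$.

Let $\varphi$ be a mean-zero eigenfunction with eigenvalue $\pm\lambda$ and $\max\varphi-\min\varphi=1$. Testing against the 1-Lipschitz function $\sum_{v\in L_h}\varphi(x_v)$ gives $w_h\geq(d\lambda)^h$.

To run $M_t$, open each edge independently with probability $t$, and use $M$ on open edges and $\Pi$ on closed ones. Fix the open edges. The spins at the leaves joined to the root are distributed as the corresponding coordinates of $\mu^a_h$. The other leaf spins are independent of these, with a law not depending on $a$. So $w_h(M_t)\leq w_h(M)$.
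\end{proof}

\subsection{Product extensions}
Bernoulli shifts over $\Gamma$ with equal base entropy are isomorphic \cite{ornstein,stepin,seward}. Thus $B_s$ is well defined, and a countable product of shifts $B_{s_i}$ with $\sum s_i=s<\infty$ is isomorphic to $B_s$.

We use one case of Thouvenot's relative isomorphism theorem. It applies because conditionally independent processes are conditionally very weak Bernoulli.

\begin{thm}[\cite{thouvenot,kieffer}]\label{thm:thouvenot}
Let $(U_n,\xi_n)_{n\in\ZZ}$ be a finite-valued stationary ergodic process such that the $\xi_n$ are conditionally independent given $U$. Then $(U,\xi)$ is isomorphic, by a map preserving $U$, to the product of $U$ with an i.i.d.\ process of entropy $H(\xi_0\mid U)$.
\end{thm}

Let $Y$ be a mixing $\Gamma$-system, and let $\xi=(\xi_g)_{g\in\Gamma}$ be jointly stationary with it. We call $(Y,\xi)$ a \emph{product extension} of $Y$ if, given $Y$, the $\xi_g$ are independent and their laws belong to a fixed countable family of finitely supported distributions. Its \emph{entropy} is $H(\xi_g\mid Y)$, which does not depend on $g$. A product extension is a factor of the product of $Y$ with an i.i.d.\ process, so it is again mixing.

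\begin{lem}\label{lem:product}
Suppose that $Y'$ is generated from $Y$ by a countable well-ordered sequence of product extensions whose entropies sum to $s<\infty$. Then $Y'\cong Y\times B_s$ by a map preserving $Y$.
\end{lem}

\begin{proof}
First consider a single extension in which $\xi_g$ has one fixed law for $g$ in an equivariant set $E=E(Y)$, and is constant for other $g$. Let $g_1$ be a generator of $\Gamma$. Apply the map of Theorem \ref{thm:thouvenot}, with $U=\1_E$, on every left coset of $\langle g_1\rangle$. Given $Y$, the outputs on different cosets are independent. On each coset the output has the same i.i.d.\ law, because the conditional law of $\xi$ there depends on $Y$ only through the trace of $E$ on that coset. So the output is an i.i.d.\ process on $\Gamma$, independent of $Y$, which together with $Y$ determines $\xi$.

A general product extension is a sequence of extensions of this kind, one for each possible conditional law, and the entropies add. Thus $Y'$ is generated by $Y$ and a well-ordered family of i.i.d.\ processes, each independent of everything before it.
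\end{proof}

\subsection{Decomposition of a block}
Let $K(a,\cdot)$ be the law of the broadcast model on $V_R$ with root spin $a$. We write $K$ as a mixture in which, on average, very few leaves depend on the root. It is essential that every component has the correct one-site marginals at the leaves. This will let us decompose infinitely many blocks at once with exactly independent outcomes.

\begin{lem}\label{lem:block}
Suppose $d\beta<1$ and let $\eta>0$. There are $R\geq1$, a finite probability vector $(p_j)_{j\in J}$, sets $D_j\subseteq L_R$, and probability kernels $K_j$ from $\scrH$ to $\scrH^{V_R}$ such that:
\begin{enumerate}
\item $K=\sum_jp_jK_j$;
\item under $\sum_a\pi(a)K_j(a,\cdot)$, the spin at each vertex of $L_R$ has law $\pi$;
\item the marginal of $K_j(a,\cdot)$ on $L_R\setminus D_j$ does not depend on $a$;
\item $\sum_jp_j\abs{D_j}\leq\eta$.
\end{enumerate}
\end{lem}

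\begin{proof}
\emph{Step 1: adjusting one edge.} There is $\kappa\in(0,1)$ with the following property. If $\nu,\nu'$ are distributions within $\ell^1$-distance $\kappa$ of $\pi$, then there is a stochastic matrix $M[\nu,\nu']\leq2M$ which maps $\nu$ to $\nu'$.

To see this, consider the matrices $M(a,c)\big(1+\varphi(c)-M\varphi(a)\big)$, where $\varphi$ has $\pi$-mean zero. Their rows sum to 1. The image of $\nu$ is $\nu M$ plus a linear function of $\varphi$, which for $\nu=\pi$ is $\pi\cdot(\varphi-M^2\varphi)$. Since $\lambda\leq\beta<1$, this linear map is a bijection onto the vectors of sum zero. The same holds, with uniformly bounded inverse, for $\nu$ near $\pi$. So the required $\varphi$ exists and satisfies $\norm{\varphi}_\infty\leq1/2$ when $\kappa$ is small.

\emph{Step 2: a branching coupling.} Since $w_h\to0$, we can fix $h$ with $qw_h\leq\kappa/2$. Glue together optimal couplings of each $\mu_h^a$ with one fixed $\mu_h^{a_0}$, and extend each configuration to $V_h$ by its conditional law. This gives broadcast configurations $(Y^a)_{a\in\scrH}$ on $V_h$, with root spins $a$, which all agree on $L_h$ outside a random set $\Delta\subseteq L_h$ with $\EE\abs{\Delta}\leq\kappa/2$.

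Let $n$ be large and $R=nh+1$. We build configurations $(X^a)$ on $V_R$. Mark the root and give it spin $a$ in $X^a$. At each marked vertex $v$ of depth less than $nh$, take an independent copy of $((Y^c)_c,\Delta)$, fill the next $h$ levels below $v$ in $X^a$ with $Y^{X^a_v}$, and mark the vertices of $\Delta$. This procedure stops at a set $\partial$, consisting of the unmarked bottom vertices of the copies used and the marked vertices of depth $nh$. Below $\partial$, run the broadcast with fresh randomness. Each $X^a$ then has law $K(a,\cdot)$.

Let $\gamma$ be the set of marked vertices. Write $r_\gamma$ for its probability and $\widetilde K_\gamma(a,\cdot)$ for the law of $X^a$ given $\gamma$. Let $Q_\gamma$ be the set of children of vertices of $\partial$; it meets every path from the root to $L_R$ exactly once. Let $D_\gamma\subseteq Q_\gamma$ be the set of children of marked vertices of depth $nh$, and say that $\gamma$ \emph{survives} if $D_\gamma\neq\emptyset$. All the $X^a$ agree at the unmarked vertices of $\partial$, so $\widetilde K_\gamma$ and $D_\gamma$ satisfy (3).

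The marked vertices are the generations $0,\dots,n$ of a subcritical Galton--Watson process with bounded offspring. Its total progeny $Z$ has finite second moment, and $\abs{Q_\gamma}\leq d^{h+1}Z$. Therefore
\begin{equation}\label{eq:gw}
\sum_{\gamma\text{ survives}}r_\gamma\abs{Q_\gamma}^2\leq d^{2h+2}\,\EE[Z^2;Z>n]\longrightarrow0\qquad(n\to\infty).
\end{equation}

\emph{Step 3: correcting the marginals.} Let $\gamma_0$ be the outcome in which only the root is marked, so that $r_{\gamma_0}\geq1-\kappa/2$. Under $\widetilde K_{\gamma_0}(a,\cdot)$, the joint law of the spins of depth at least $h$ does not depend on $a$. Each spin of depth $h$ has a law $\nu$ within $\ell^1$-distance $\kappa$ of $\pi$, since for a root of law $\pi$ we are conditioning on an event of probability $r_{\gamma_0}$. On every edge from depth $h$ to depth $h+1$, replace $M$ by the appropriate $M[\nu,\pi]$. Call the resulting kernel $N$. Under $N$, every spin of depth greater than $h$ has law $\pi$.

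For surviving $\gamma$ and $z\in Q_\gamma$, let $\pi+\sigma_{\gamma,z}$ be the law of the spin at $z$ under $\sum_a\pi(a)\widetilde K_\gamma(a,\cdot)$. We may assume $\kappa\leq\min\pi$. By Step 1 we can change the matrix on the edge into $z$ in $N$ so that the spin at $z$ has law $\pi-\frac\kappa2\sigma_{\gamma,z}$. Call this kernel $N_{\gamma,z}$. Under it the other spins of $Q_\gamma$ still have law $\pi$, and the marginal on $L_R$ does not depend on $a$. Moreover $N_{\gamma,z}\leq C_0\widetilde K_{\gamma_0}$, where $C_0=2^{d^{h+1}+1}$ does not depend on $n$.

Let $J$ consist of the surviving $\gamma$ and one more symbol $*$, with $D_*=\emptyset$. Define
\begin{align*}
p_\gamma K_\gamma&=r_\gamma\Big(\widetilde K_\gamma+\frac2\kappa\sum_{z\in Q_\gamma}N_{\gamma,z}\Big),\qquad p_\gamma=r_\gamma\Big(1+\frac2\kappa\abs{Q_\gamma}\Big),\\
p_*K_*&=\sum_{\gamma\text{ does not survive}}r_\gamma\widetilde K_\gamma-\frac2\kappa\sum_{\gamma\text{ survives}}r_\gamma\sum_{z\in Q_\gamma}N_{\gamma,z},
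\end{align*}
with $p_*=1-\sum p_\gamma$. By \eqref{eq:gw}, for large $n$ the subtracted term is at most $\frac12r_{\gamma_0}\widetilde K_{\gamma_0}$, so $K_*$ is a probability kernel. Property (4) also follows from \eqref{eq:gw}. Property (1) is immediate, and (3) holds term by term.

For surviving $\gamma$ the two multiples of $\sigma_{\gamma,z}$ cancel, so each spin of $Q_\gamma$ has law $\pi$ under $\sum_a\pi(a)K_\gamma(a,\cdot)$. Every term uses $M$ below $Q_\gamma$, which gives (2). For $j=*$, (2) follows from (1) by subtraction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We show that the stable isomorphism class does not change under small perturbations.

\begin{prop}\label{prop:local}
Suppose $d\beta(M)<1$. There is $\delta_0>0$ such that, for every $\delta<\delta_0$ and every $\pi$-reversible kernel $M'$, the systems $X^M$ and $X^{(1-\delta)M+\delta M'}$ are stably isomorphic.
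\end{prop}

This implies the theorem. By Theorem \ref{thm:beta} and Lemma \ref{lem:beta}, $d\beta(M_t)<1$ for all $t\in[0,1]$. Every $M_{t'}$ with $t'$ near $t$ has the form $(1-\delta)M_t+\delta M'$ with $\delta$ small and $M'\in\{M,\Pi\}$. So the stable isomorphism class of $X^{M_t}$ is locally constant on $[0,1]$, and hence constant. Since $X^\Pi$ is i.i.d., we get $X^M\times B_s\cong B_{s'}$. The $f$-invariant is additive under products and equals $s$ on $B_s$ \cite{bowenf}, so $s'=s+f(M)$.

To prove Proposition \ref{prop:local}, let $S$ contain each edge of the Cayley tree independently with probability $\delta$. Given $S$, let $X^0$ be the chain with kernel $M$, and let $X^1$ use $M'$ on $S$ and $M$ elsewhere. Then $(S,X^0)$ is a product extension of $X^M$. Likewise $(S,X^1)$ is a product extension of $X^{(1-\delta)M+\delta M'}$, because given the spins the edges belong to $S$ independently. We will extend both systems further, until their conditional laws differ only in the interiors of finite sets.

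Apply Lemma \ref{lem:block} with $(d+1)\eta=1/32$. For a directed edge $e=(v,u)$ with \emph{tail} $v$, the \emph{block} $\Lambda_e$ is the set of vertices within distance $R$ of $u$ that lie on the side of $e$ containing $u$. We identify the blocks with $V_R$ in a $\Gamma$-equivariant way.

\subsection{Layouts}
Consider a partition of $\Gamma$ into finite connected sets, called \emph{cells}. A \emph{leg} of a cell is a directed edge leaving it. A \emph{layout} is such a partition together with, for each cell $C$, two laws $P^0_C,P^1_C$ on $\scrH^C$ and a set of \emph{active} legs. We require that:
\begin{enumerate}
\item[(L1)] under both laws, the spin at the tail of each leg of $C$ has law $\pi$;
\item[(L2)] the two laws have the same joint marginal on the tails of the inactive legs of $C$.
\end{enumerate}
Put $\psi(a,c)=M(a,c)/\pi(c)$. A layout defines measures $\rho^0,\rho^1$ on $\scrH^\Gamma$, whose marginals on a finite connected union $U$ of cells are
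\begin{equation}\label{eq:glue}
\rho^i(x_U)=\prod_{C\subseteq U}P^i_C(x_C)\prod_{\{u,v\}}\psi(x_u,x_v).
\end{equation}
The second product is over the edges joining distinct cells of $U$. These marginals are consistent: by (L1), a cell attached to the rest of $U$ by a single edge sums out to 1.

In the initial layout the cells are the components of the graph $(\Gamma,S)$, which are finite for small $\delta$. Single vertices are called \emph{trivial} cells; they have law $\pi$ and no active legs. On every other cell, $P^0_C$ and $P^1_C$ are the broadcast models for $M$ and $M'$, and all legs are active. Thus $\rho^i$ is the law of $X^i$ given $S$. We change layouts by two operations.

\emph{Merging.} Replace a finite connected union of cells by one cell, with the laws \eqref{eq:glue}. This changes neither $\rho^0$ nor $\rho^1$. All legs of the new cell are active, except that we may let the inactive legs of one chosen constituent stay inactive. Conditions (L1) and (L2) are preserved.

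\emph{Querying.} Let $e=(v,u)$ be an active leg of $C$ such that $\Lambda_e$ consists of trivial cells. Given the spins $x$, draw an outcome $j\in J$ with probability
\[ p_jK_j(x_u,x_{\Lambda_e})\big/K(x_u,x_{\Lambda_e}). \]
Make $C\cup\Lambda_e$ into one cell, with laws $P^i_C(x_C)M(x_v,x_u)K_j(x_u,x_{\Lambda_e})$. A new leg is active if its tail lies in $D_j$, and the remaining old legs keep their status. Condition (L1) is preserved by Lemma \ref{lem:block}(2), and (L2) by Lemma \ref{lem:block}(3).

\begin{lem}\label{lem:query}
Let $x$ have law $\rho^i$, and query any family of legs with disjoint blocks, independently given $x$. Then the outcomes are i.i.d.\ with law $p$. Given the outcomes, $x$ has the law $\rho^i$ of the new layout.
\end{lem}

\begin{proof}
Let $U$ be a finite connected union of new cells. By \eqref{eq:glue}, the joint probability of $x_U$ and of outcomes $(j_e)$ for the blocks in $U$ is $\prod_ep_{j_e}$ times the new $\rho^i(x_U)$. The latter is a probability distribution, since the new layout satisfies (L1). Now let $U$ increase to $\Gamma$.
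\end{proof}

\subsection{The growth rule}
We want to remove all active legs. Queries alone would do this for an isolated cell, but growing cells can collide. We therefore work in \emph{stages} $t=0,1,2,\dots$, each made of infinitely many \emph{rounds}, and postpone colliding cells to the next stage.

The nontrivial cells present at the start of a stage are its \emph{bodies}. A body is \emph{young} if it has an active leg, and \emph{old} otherwise. During the stage, any cell containing a young body is called young. A young cell is either \emph{working}, \emph{waiting} or \emph{settled}; the young bodies start out working. The \emph{reach} of a working cell is its union with all cells that meet the blocks of its active legs. The reach of any other young cell is the cell itself.

In each round, join two young cells if their reaches intersect. Then do the following in all components of this graph simultaneously.
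\begin{enumerate}
\item[(a)] If the component has at least two members, merge the union of their reaches into one waiting cell, with all legs active.
\item[(b)] Suppose the component is a single working cell $C$, and consider each active leg $e$ of $C$. If $\Lambda_e$ consists of trivial cells, query $e$. Otherwise the nontrivial cells meeting $\Lambda_e$ are old bodies; merge them and $\Lambda_e$ into $C$, keeping the inactive legs of $C$ inactive. The resulting cell is settled if it has no active leg, and remains working otherwise.
\end{enumerate}
Other cells are unchanged. Since we are on a tree, the sets added at different legs of one cell are disjoint. So the blocks queried in one round are disjoint. At the end of a stage we pass to the limit of the layouts.

The evolution of the layouts depends only on $S$ and the outcomes, and no directed edge is queried twice. To analyze it, take i.i.d.\ variables $(j_e)$ of law $p$, indexed by the directed edges and independent of $S$, and use $j_e$ as the outcome if $e$ is queried. The next lemma shows in particular that the rule is well defined.

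\begin{lem}\label{lem:finite}
If $\delta$ is small enough, then almost surely all cells that occur are finite, the cell of each vertex changes only finitely often, and the final cells have no active legs.
\end{lem}

\subsection{Proof of Lemma \ref{lem:finite}}
When a leg $e$ is queried, draw an \emph{arrow} from its tail to each vertex of $D_{j_e}\subseteq\Lambda_e$. A vertex can receive an arrow only when it ceases to be a trivial cell, so it receives at most one. A \emph{short link} is a pair of vertices at distance at most $2R$. Any two vertices among $\Lambda_e$ and the tail of $e$ form a short link.

For a finite set $U$, let $\cost(U)$ be the least number of short links which, together with the arrows drawn so far, put $U$ in one connected component. Directions are ignored here, and costs can only decrease with time. For a cell $C$ and vertices $u_1,\dots,u_m\in C$, not necessarily distinct, define
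\[ \val_C(u_1,\dots,u_m)=\max_\Sigma\Big(10\abs{\Sigma}-\cost\big(\{u_1,\dots,u_m\}\cup\{\text{endpoints of }\Sigma\}\big)\Big), \]
where $\Sigma$ ranges over finite sets of edges of $S$ inside $C$. Steps 1 and 2 apply up to and including the first time, if any, at which an infinite cell is formed; for such a cell read the maximum as a supremum.

\emph{Step 1: cells contain enough edges of $S$ to pay for their short links.} We claim that the bodies of stage $t$ satisfy
\begin{equation}\label{eq:val}
\val_C(u_1,\dots,u_m)\geq
\begin{cases}
9-2t(m-2)&\text{if $C$ is young and }m\geq1,\\
5-2t(m-2)&\text{if $C$ is old and }m\geq2.
\end{cases}
\end{equation}
A body of stage 0 is a tree with $k\geq1$ edges, all in $S$. Taking $\Sigma$ to be all of them gives a value of at least $10k-k\geq9$.

Assume \eqref{eq:val} for stage $t$. During this stage, the tail of each active leg of a working cell is at cost at most 1 from a vertex of some body in that cell. Indeed, this is true at the start. After a query, each new active tail is joined to the old tail by an arrow. After a merge in (b), each new tail lies in an old body or in a block which meets one.

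Every vertex of a young cell lies in a body, or in the block of a leg that was active in a working cell earlier in the stage. Hence each vertex $z$ of a young cell $C$ has an \emph{anchor} $\hat z$, lying in a body inside $C$, with $\cost\{z,\hat z\}\leq2$. We take $\hat z=z$ if $z$ is in a body. Anchors of adjacent vertices are at cost at most 5 from each other. Since $C$ is connected, the bodies inside $C$ form a connected graph when we join two bodies that have vertices at cost at most 5.

Let $u_1,\dots,u_m\in C$ with $m\geq1$, and designate $\ell\in\{1,2\}$ young bodies inside $C$. Take a minimal tree $\mathcal T$ in the graph of bodies which contains the designated bodies and the bodies of $\hat u_1,\dots,\hat u_m$. For each edge of $\mathcal T$, choose a pair of vertices at cost at most 5, one in each of its two bodies. For $A\in\mathcal T$, list the chosen vertices and the anchors $\hat u_i$ that lie in $A$, with multiplicity, and let $k_A$ be the length of the list. Then $k_A\geq1$, and by minimality $k_A\geq2$ unless $A$ is designated. Also
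\[ \sum_{A\in\mathcal T}(k_A-2)=2(\abs{\mathcal T}-1)+m-2\abs{\mathcal T}=m-2 . \]
Apply \eqref{eq:val} to each list. The resulting sets $\Sigma$ are disjoint because the bodies are. Joining the pieces along the edges of $\mathcal T$, and each $u_i$ to its anchor, gives
\begin{equation}\label{eq:valnew}
\begin{aligned}
\val_C(u_1,\dots,u_m)&\geq5\abs{\mathcal T}+4\ell-2t(m-2)-5(\abs{\mathcal T}-1)-2m\\
&=1+4\ell-2(t+1)(m-2).
\end{aligned}
\end{equation}

A working cell grows in every round. So if the limiting cells of the stage are finite, then each young one is eventually settled or waiting. A settled cell becomes an old body, and we use $\ell=1$. A waiting cell contains two young bodies, and we use $\ell=2$. For an unchanged old body the required bound only gets weaker. This proves \eqref{eq:val} for stage $t+1$.

\emph{Step 2: certificates.} A \emph{certificate from $v$} is a finite rooted plane tree, together with a map of its nodes to $\Gamma$ sending the root to $v$, and one of four labels on each edge. If a parent and child are mapped to $x$ and $y$, the label asserts one of the following:
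\begin{itemize}
\item (short) $x$ and $y$ are at distance at most $2R$;
\item (source) $\{x,y\}$ is an edge of $S$;
\item (forward) $y\in D_{j_e}\subseteq\Lambda_e$, where $e$ is the directed edge with tail $x$ pointing toward $y$;
\item (backward) the same with $x$ and $y$ exchanged.
\end{itemize}
We require that all assertions hold, that the edges of $S$ used are distinct, and that the directed edges $e$ used are distinct. We also require that there are at most 31 times as many short labels as source labels.

We claim that if $u$ and $v$ lie in the same nontrivial cell, then $u$ is in the image of a certificate from $v$. By \eqref{eq:val} and \eqref{eq:valnew} with $m=2$, there are $n\geq1$ edges of $S$ whose endpoints are connected to $u$ and $v$ by arrows and at most $10n-5$ short links. Call $u$, $v$ and one endpoint of each of these $n$ edges \emph{terminals}. Take a minimal tree of these arrows and links containing the terminals, and let $c\leq10n-5$ be its number of short links.

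Each vertex has at most one incoming arrow. So in this tree the sum over vertices of $(\text{number of outgoing arrows}-1)_+$ is at most the number of vertices with an incoming arrow and no outgoing one. Each such vertex is a terminal or an end of a short link, so there are at most $n+2+2c$ of them. At each vertex, relabel all but one outgoing arrow as short. The remaining arrows have distinct tails, and there are now at most $3c+n+2\leq31n$ short labels. Attaching the $n$ edges of $S$ as pendant edges gives the certificate.

\emph{Step 3: counting certificates.} Fix a labeled plane tree and a map satisfying the distinctness requirements. Then the assertions are independent events. Given the image of a parent, sum the probability of the assertion over the image of the child. For a short label the sum is the size $b_R$ of a ball of radius $2R$. For a source label it is $(d+1)\delta$. For a forward label it is at most $(d+1)\eta=1/32$, and by $\Gamma$-invariance the same holds for a backward label.

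Put $z=1/(32b_R)$, and take $\delta$ so small that $(d+1)\delta z^{-31}\leq1/32$. Every admissible labeling has $z^{\#\text{short}-31\#\text{source}}\geq1$. There are at most $4^N$ rooted plane trees with $N$ edges, so the expected number of certificates from $v$ with $N$ edges is at most
\[ 4^N\Big(zb_R+z^{-31}(d+1)\delta+\tfrac2{32}\Big)^N\leq2^{-N}. \]
Thus almost surely there are only finitely many certificates from each $v$.

By Step 2, the cell of $v$ always stays inside one finite set. Hence no infinite cell is ever formed, and the cell of $v$ changes finitely often. A cell with an active leg grows in the current stage or the next, so final cells have none. \qed

\subsection{Proof of Proposition \ref{prop:local}}
Run the growth rule on $(S,X^i)$, now drawing the outcomes from the spins. We claim that at every time the outcomes so far have the same joint law with $S$ as in Lemma \ref{lem:finite}, and that given them and $S$, the law of $X^i$ is the current $\rho^i$. For a single round this is Lemma \ref{lem:query}. At the end of a stage, and at the end of the construction, it follows by martingale convergence: by Lemma \ref{lem:finite}, each finite-dimensional marginal of $\rho^i$ is eventually constant.

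Let $\omega$ record $S$ and all the outcomes. Store each outcome at the tail of its leg. Then each round is a product extension. Every directed edge is queried at most once, so the entropies sum to at most $(d+1)\log\abs J$. By Lemma \ref{lem:product}, $(\omega,X^0)$ is stably isomorphic to $X^M$, and $(\omega,X^1)$ to $X^{(1-\delta)M+\delta M'}$.

Let $Z^i$ be the factor of $(\omega,X^i)$ which keeps $\omega$ and the spins at the tails of the legs of the final cells. The law of $\omega$ does not depend on $i$, and no final leg is active. So (L2) and \eqref{eq:glue} show that $Z^0$ and $Z^1$ have the same law.

By \eqref{eq:glue}, given $Z^i$, the remaining spins in different cells are independent. Their conditional laws are determined by finitely much data in each cell, so they lie in a countable family. Since $\Gamma$ is torsion-free, it acts freely on its nonempty finite subsets, and we can choose a base vertex in each cell equivariantly. Store the remaining spins of the cell there. This presents $(\omega,X^i)$ as a product extension of $Z^i$, whose entropy is at most $\log q$ by the mass transport principle. By Lemma \ref{lem:product}, both systems are stably isomorphic to $Z^0\cong Z^1$. \qed

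\subsection{Corollary \ref{cor:powers}}
Write $X=X^M$ and $f=f(M)$. For a fixed sofic approximation, the sofic entropy $\mathrm h$ of a finite-valued process is an isomorphism invariant with values in $\{-\infty\}\cup[0,\infty)$. It satisfies $\mathrm h(B_s)=s$ and $\mathrm h(Y\times B_s)=\mathrm h(Y)+s$ \cite{bowensofic}. So Theorem \ref{thm:main} gives $\mathrm h(X)=f$ and $\mathrm h(X^2)=2f$.

By non-reconstruction there is a radius $k$ such that a spin is not almost surely determined by the sphere of radius $k$ around it. The system $X$ is nontrivial and mixing, and $\Gamma$ is torsion-free, so the action is essentially free. Hence from the first copy in $X^2$ we can equivariantly choose a set of vertices of positive density, at mutual distances greater than $2k$. Erase the spins of the second copy at distance less than $k$ from this set, and call the resulting factor $Y$. Then $X^2$ is a product extension of $Y$ with some entropy $\sigma>0$. So $X^2\cong Y\times B_\sigma$ and $2f=\mathrm h(Y)+\sigma$. In particular $\mathrm h(Y)$ is finite, hence nonnegative, and $f>0$.

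Choose $m$ with $m\sigma\geq s$. Then $B_s$ is a direct factor of $X^{2m}$, so Theorem \ref{thm:main} gives $X^{2m+1}\cong X^{2m}\times B_f$. By induction $X^{2m+n}\cong X^{2m}\times B_{nf}$. Once $nf\geq s$, applying Theorem \ref{thm:main} another $2m$ times shows that this is $B_{(2m+n)f}$. \qed

\section{Proofs of Concentration Results}\label{sec:conc}

\subsection{Theorem \ref{thm:conc}}
Let $\overline w_j$ be defined like $w_j$, but for the laws of all the spins in $V_j$. The coupling in Lemma \ref{lem:beta} gives $\overline w_{j+h}\leq\abs{V_h}+w_h\overline w_j$. If $d\beta^2<1$, choose $\theta$ with $\max(1,d\beta)<\theta<\sqrt d$, and then $h$ with $w_h<\theta^h$. It follows that $\overline w_j=O(\theta^j)$.

Let $F$ be 1-Lipschitz on $\scrH^{V_k}$, and reveal the spins in breadth-first order. When a vertex of depth $k-j$ is revealed, its spin affects only the conditional law of its own subtree, which is conditionally independent of the rest. So the increment of the Doob martingale of $F$ has conditional range at most $\overline w_j$. Hoeffding's lemma \cite[Lemma 2.6]{mcdiarmid} gives, for real $\tau$,
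\[ \log\EE\, e^{\tau(F-\EE F)}\leq\frac{\tau^2}8\sum_{j=0}^kd^{k-j}\overline w_j^2\leq\frac{C\tau^2\abs{V_k}}4 . \]
This implies the tail bound. By the theorem of Bobkov and G\"otze \cite{bg}, it is equivalent to the stated transportation inequality.

Conversely, by Kantorovich duality there is a 1-Lipschitz function $F$ of the spins on $L_k$ whose conditional means, for two root spins, differ by $w_k$. Then $\Var F\geq\frac12w_k^2\min\pi$. In a normal L\'evy family, integrating the tail bound gives $\Var F=O(d^k)$. Hence $d\beta^2\leq1$. \qed

\subsection{Theorem \ref{thm:beta}}
Let $\mu_h=\sum_a\pi(a)\mu_h^a$, write $d\mu_h^a/d\mu_h=1+\xi^a_h$, and put $\chi_h=\max_a\norm{\xi_h^a}^2_{L^2(\mu_h)}$. The densities are at most $1/\min\pi$, so non-reconstruction gives $\chi_h\to0$. Below, $C$ denotes constants depending only on $\pi$.

We first show that
\begin{equation}\label{eq:chi}
\limsup_{h\to\infty}\chi_h^{1/h}\leq d\lambda^2 .
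\end{equation}
Fix $m$, and split a configuration on $L_{m+h}$ into the pieces $y_v$ below the vertices $v\in L_m$. The density of $\mu^a_{m+h}$ with respect to the product measure $\mu_h^{\otimes L_m}$ is
\[ Z_a(y)=\sum_x\mu_m^a(x)\prod_{v\in L_m}\big(1+\xi_h^{x_v}(y_v)\big). \]
Expanding the product gives orthogonal terms indexed by subsets $U\subseteq L_m$. The term of $U$ has squared norm at most $\chi_h^{\abs U}$. Since $\sum_c\pi(c)\xi_h^c=0$, the term of $\{v\}$ equals $\sum_c(M^m(a,c)-\pi(c))\xi_h^c(y_v)$, which has squared norm at most $C\lambda^{2m}\chi_h$. So once $\chi_h\leq1$,
\[ \norm{Z_a-1}_2^2\leq Cd^m\lambda^{2m}\chi_h+2^{d^m}\chi_h^2 . \]

Let $Z=\sum_a\pi(a)Z_a$. Where $Z\geq1/2$ we have $(Z_a-Z)^2/Z\leq2(Z_a-Z)^2$. Where $0<Z<1/2$, the bound $Z_a\leq CZ$ gives $(Z_a-Z)^2/Z\leq CZ\leq2C(Z-1)^2$. Integrating,
\[ \chi_{h+m}\leq C\big(d^m\lambda^{2m}+2^{d^m}\chi_h\big)\chi_h . \]
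Since $\chi_h\to0$, the left side of \eqref{eq:chi} is at most $C^{1/m}d\lambda^2$. Letting $m\to\infty$ proves \eqref{eq:chi}.

Now let $F$ be a 1-Lipschitz function of the spins on $L_h$. In the martingale of the previous proof, the increment at a vertex of depth $h-j$ has range at most $w_j$. Hence $\Var_{\mu_h}F\leq\sum_{j=0}^hd^{h-j}w_j^2$. By Cauchy--Schwarz,
\[ \abs[\Big]{\int F\,d\mu^a_h-\int F\,d\mu_h}^2\leq\chi_h\Var_{\mu_h}F . \]
Put $u_h=w_h^2/d^h$ and $U_h=u_0+\dots+u_h$. Taking the supremum over $F$ gives
\[ u_h\leq4\chi_hU_h . \]
Since $\chi_h\to0$, this forces $U_h/U_{h-1}\to1$, and so $U_h^{1/h}\to1$. Using the same inequality again,
\[ d\beta^2=\lim_{h\to\infty}u_h^{1/h}\leq\limsup_{h\to\infty}\chi_h^{1/h}\leq d\lambda^2 . \]
The reverse inequality is in Lemma \ref{lem:beta}. \qed

\section{Projective Plane Model and Optimality}\label{sec:example}

Let $d\geq6$, let $p$ be a large prime, and let $\scrH$ be the set of the $p^2+p+1$ one-dimensional subspaces of $\mathbb F_p^3$. Let $a^\perp\subseteq\scrH$ consist of those orthogonal to $a$. Then $\abs{a^\perp}=p+1$, and $\abs{a^\perp\cap c^\perp}=1$ for $a\neq c$. Let $P(a,\cdot)$ be uniform on $a^\perp$. The matrix $P$ is symmetric, and $(p+1)^2P^2$ is the all-ones matrix plus $p$ times the identity. So $\lambda(P)=\sqrt p/(p+1)$.

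\subsection{Proof of Theorem \ref{thm:example}}
Take $M=(1-1/p)P+\Pi/p$. This kernel is strictly positive, and $\lambda\to0$ as $p\to\infty$.

Given spins on $L_h$, we assign labels from the bottom up. A leaf is labeled by its spin. Another vertex is labeled $a$ if some $d-1$ of its children have distinct labels in $a^\perp$, and is unlabeled if there is no such $a$. The label is unique, since two such sets of children share at least two members.

Suppose two configurations give a vertex different labels $a$ and $c$. The two sets of children share at least $d-2$ members. At most one of these has the same label in both configurations, because that label must lie in $a^\perp\cap c^\perp$. By induction, two configurations which give the root different labels differ at $(d-3)^h$ or more leaves.

Let $e_h$ be the largest probability, over root spins, that the root is not labeled by its spin. Call a child bad if its spin was drawn from $\Pi$ or it is not labeled by its spin. The root is labeled correctly unless two children are bad or two draws from $P$ coincide. So
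\[ e_{h+1}\leq\frac{d^2}2\Big(\big(e_h+\tfrac1p\big)^2+\tfrac1p\Big),\qquad e_0=0 . \]
For $p\geq(1+d^2)^2$ this gives $e_h\leq d^2/p\leq1/4$ for all $h$. In any coupling of two different root spins, both roots are then labeled correctly with probability at least $1/2$. Thus $w_h\geq\frac12(d-3)^h$ and $\beta\geq1-3/d$. Since $(d-3)^2>d$, Theorem \ref{thm:conc} shows that $(\nu_k)$ is not a normal L\'evy family.

Finally let $d=2r-1$, so that $r\geq4$. As $p\to\infty$ we have $H(\pi)\sim2\log p$ and $I\sim\log p$, so $f(M)<0$ for large $p$. If $X^M$ were stably isomorphic to a Bernoulli shift, its sofic entropy would equal $f(M)$, as in the proof of Corollary \ref{cor:powers}. But sofic entropy is never finite and negative. \qed

\subsection{Beyond one-step contraction}
For large $p$, every kernel $P_t=tP+(1-t)\Pi$ has $d\lambda<1$. So for odd $d$, Theorem \ref{thm:main} applies to this family at every $t$ below its reconstruction threshold.

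That range is not detected by the Lipschitz constant $b$. Take $t=1.1/d$, so that $db=1.1\,p/(p+1)>1$. Couple two root spins using the same open edges, as in Lemma \ref{lem:beta}. Suppose a child of the root is reached by an open edge and has $N$ open edges below it. If $N=1$, the corresponding leaf has law $P^2(a,\cdot)$ and can be coupled with failure probability at most $1/p$. If $N\geq2$, at most $N$ leaves disagree. Since $(1-t)^{d-1}\geq0.32$,
\[ w_2\leq dt\Big(dt\big(1-(1-t)^{d-1}\big)+\tfrac1p\Big)<1 . \]
Hence $d\beta<1$ although $db>1$.

\section{Comparison of Theorem \ref{thm:main} with related work}\label{sec:related}

The closest earlier construction is the percolation representation of the Ising model, which Lyons \cite{lyons} uses to obtain a factor of i.i.d.\ when $d\lambda\leq1$. More generally, if $M=tP+(1-t)\Pi$ for a reversible kernel $P$ and $dt<1$, then revealing which edges use $P$ leaves finite independent clusters. Lemma \ref{lem:product} then gives Theorem \ref{thm:main} at once. For ferromagnetic Ising and Potts models this already covers $d\lambda<1$. It does not cover the last example, or any kernel with a zero entry. For instance, uniform proper $q$-colorings have $\lambda=b=1/(q-1)$, so Theorem \ref{thm:main} applies to them when $q\geq d+2$. Lemma \ref{lem:block} is a substitute for the percolation representation. Unlike that representation it has a direction, which is why collisions need the treatment in Section \ref{sec:main}.

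Nam, Sly and Zhang \cite{nsz} showed that the Ising model is a factor of i.i.d.\ for $\lambda\leq c/\sqrt d$ and large $d$, and the preprint \cite{openai} reaches the sharp range $d\lambda^2\leq1$. For that model these results allow larger $\lambda$ than ours, while their stated conclusion is a factor map. Bowen \cite{bowenoe} showed that all properly ergodic Markov chains over a free group are orbit equivalent. We know of no earlier isomorphism theorem for general kernels under a non-reconstruction hypothesis.

Several ideas in the proof have precedents. Applying an isomorphism theorem for $\ZZ$ coset by coset goes back to Stepin \cite{stepin}. Comparing two systems over a common factor is central to Seward's proof of the isomorphism theorem for Bernoulli shifts \cite{seward}, which builds on work of Bowen. Passing unresolved regions on to larger scales is familiar from the finitary codes of Keane and Smorodinsky \cite{ks}.

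The upper bound in Theorem \ref{thm:conc} is the usual martingale argument, with $\overline w_j$ in place of the descendant generating function of \cite{shriver}. Transportation distances between leaf laws are used for the Ising model by Hopkins and Li \cite{hl}. The linearization behind \eqref{eq:chi} follows Janson and Mossel \cite{jm}. Sly and Zhang \cite{sz} derive rapid mixing of Glauber dynamics from non-reconstruction and $d\lambda^2<1$, under a connectivity condition; this is close in spirit to the concentration given by Theorems \ref{thm:conc} and \ref{thm:beta}. What Theorem \ref{thm:main} needs is the exact rate $\beta=\lambda$. Reconstructible kernels with small second eigenvalue were first found by Mossel \cite{mossel}, and Theorem \ref{thm:example} shows that such kernels can also fail to be concentrated.

\begin{thebibliography}{99}

\bibitem{bg} S.~G. Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. {\em J. Funct. Anal.}, 163:1--28, 1999.

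\bibitem{bowenf} L.~Bowen. A measure-conjugacy invariant for free group actions. {\em Ann. of Math.}, 171:1387--1400, 2010.

\bibitem{bowenmarkov} L.~Bowen. Non-abelian free group actions: Markov processes, the Abramov--Rohlin formula and Yuzvinskii's formula. {\em Ergodic Theory Dynam. Systems}, 30:1629--1663, 2010.

\bibitem{bowensofic} L.~Bowen. Measure conjugacy invariants for actions of countable sofic groups. {\em J. Amer. Math. Soc.}, 23:217--245, 2010.

\bibitem{bowenoe} L.~Bowen. All properly ergodic Markov chains over a free group are orbit equivalent. arXiv:1706.09483.

\bibitem{fo} N.~A. Friedman and D.~S. Ornstein. On isomorphism of weak Bernoulli transformations. {\em Adv. Math.}, 5:365--394, 1970.

\bibitem{hl} S.~B. Hopkins and A.~Li. Adversarially-robust inference on trees via belief propagation. arXiv:2404.00768.

\bibitem{jm} S.~Janson and E.~Mossel. Robust reconstruction on trees is determined by the second eigenvalue. {\em Ann. Probab.}, 32:2630--2649, 2004.

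\bibitem{ks} M.~Keane and M.~Smorodinsky. Bernoulli schemes of the same entropy are finitarily isomorphic. {\em Ann. of Math.}, 109:397--406, 1979.

\bibitem{kieffer} J.~C. Kieffer. A simple development of the Thouvenot relative isomorphism theory. {\em Ann. Probab.}, 12:204--211, 1984.

\bibitem{lyons} R.~Lyons. Factors of IID on trees. {\em Combin. Probab. Comput.}, 26:285--300, 2017.

\bibitem{marton} K.~Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. {\em Ann. Probab.}, 24:857--866, 1996.

\bibitem{mcdiarmid} C.~McDiarmid. Concentration. In {\em Probabilistic Methods for Algorithmic Discrete Mathematics}, pages 195--248. Springer, 1998.

\bibitem{mossel} E.~Mossel. Reconstruction on trees: beating the second eigenvalue. {\em Ann. Appl. Probab.}, 11:285--300, 2001.

\bibitem{mosselsurvey} E.~Mossel. Survey: information flow on trees. arXiv:math/0406446.

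\bibitem{nsz} D.~Nam, A.~Sly, and L.~Zhang. Ising model on trees and factors of IID. arXiv:2012.09484.

\bibitem{openai} OpenAI. The sharp factor-of-IID threshold for the free Ising model on regular trees. Preprint, github.com/openai/math, September 2026.

\bibitem{ornstein} D.~Ornstein. Bernoulli shifts with the same entropy are isomorphic. {\em Adv. Math.}, 4:337--352, 1970.

\bibitem{seward} B.~Seward. Bernoulli shifts with bases of equal entropy are isomorphic. arXiv:1805.08279.

\bibitem{shriver} C.~Shriver. Concentration of broadcast models on trees. arXiv:1908.08121.

\bibitem{sz} A.~Sly and Y.~Zhang. Glauber dynamics of colorings on trees. arXiv:1412.3156.

\bibitem{stepin} A.~M. Stepin. Bernoulli shifts on groups. {\em Dokl. Akad. Nauk SSSR}, 223:300--302, 1975.

\bibitem{thouvenot} J.-P. Thouvenot. Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli. {\em Israel J. Math.}, 21:177--207, 1975.

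\end{thebibliography}

\end{document}
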